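\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The basis problem for complex anharmonic oscillators\\
Le problème de la base pour les oscillateurs anharmoniques complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soit $V$ un polynôme complexe de degré $d\geq2$ dont le terme dominant n'est négatif sur aucun des deux demi-axes réels. Nous montrons que $-d^2/dx^2+V$ admet une base de Riesz de fonctions propres généralisées si $\deg\Im V\leq d/2-1$, et que sinon aucun ordre ni groupement des termes ne fait converger tous les développements. Nous donnons dans tous les cas un équivalent de la norme des projecteurs spectraux. Nous construisons enfin un potentiel borné qui détruit la propriété de base de l'oscillateur harmonique.

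\medskip
Let $V$ be a complex polynomial of degree $d\geq2$ whose leading term is negative on neither real half-axis. We show that $-d^2/dx^2+V$ has a Riesz basis of root functions in $L^2(\R)$ if $\deg\Im V\leq d/2-1$, and that otherwise no ordering or grouping of terms makes all eigenfunction expansions converge. In every case we find an asymptotic equivalent for the norms of the spectral projections. Finally, we construct a bounded potential which destroys the basis property of the harmonic oscillator.
\end{abstract}

\section{Eigenfunction expansions and instability indices}

A selfadjoint operator with compact resolvent has an orthonormal basis of eigenfunctions. Without selfadjointness, one asks how much of this survives. Let $\Pi(\lambda)$ be the Riesz projection of an eigenvalue $\lambda$. The nonzero elements of its range are the \emph{root functions}. They may contain a Riesz basis, or only a Schauder basis. A still weaker property is \emph{convergence with brackets}: for some increasing sequence of finite sets $F_j$ exhausting the spectrum, $\sum_{\lambda\in F_j}\Pi(\lambda)f\to f$ for every $f$.

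These properties are tied to the \emph{instability indices} $\kappa(\lambda)=\|\Pi(\lambda)\|$. If there is a Schauder basis of root functions, each $\Pi(\lambda)$ of rank one is one of its coordinate projections, so the indices of the simple eigenvalues are bounded. For the Schrödinger operators below, eigenspaces are one-dimensional and the adjoint is the complex conjugate. Hence an eigenvalue with eigenfunction $u$ is algebraically simple exactly when $\int u^2\neq0$, and then (see \cite{AslDav})
\begin{equation}\label{kappa}
\kappa(\lambda)=\frac{\int_\R|u|^2dx}{\left|\int_\R u^2dx\right|}.
\end{equation}

We consider, on its maximal domain in $L^2(\R)$,
\begin{equation}\label{op}
\CL=-\frac{d^2}{dx^2}+V(x),\qquad V(x)=\sum_{j=0}^da_jx^j,\qquad a_d,\ (-1)^da_d\notin(-\infty,0],
\end{equation}
with $d\geq2$ and $a_j\in\mathbb C$. The condition on $a_d$ puts each half-axis inside a Stokes sector. By \cite[Chapter 2]{Sib}, the equation $-y''+Vy=\lambda y$ has nonzero solutions $y_\pm$, entire in $(x,\lambda)$, which decay exponentially in the sector containing $\R_\pm$, locally uniformly in $\lambda$. When their Wronskian is nonzero, the Liouville--Green asymptotics at $\pm\infty$ bound the Green function by $C\langle x\rangle^{-d/4}\langle x'\rangle^{-d/4}e^{-|x-x'|}$. So the resolvent is compact and the eigenvalues are the zeros of the Wronskian. We list them as $\lambda_n$ by nondecreasing modulus, and write $\Pi_n=\Pi(\lambda_n)$ and $\kappa_n=\kappa(\lambda_n)$. Let $\beta x^b$ be the leading term of the real polynomial $\Im V$, with $b=0$ if $\Im V$ is constant, and put
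\[
\sigma=\frac{2b+2-d}{d+2}\leq1 .
\]

The growth rate of $\kappa_n$ is known for a few families. After Davies \cite{Dav} proved superpolynomial growth for rotated oscillators, the exponential rate was found by Davies and Kuijlaars \cite{DavKui} for $e^{i\theta}x^2$, and by Henry for $e^{i\theta}x^{2k}$ \cite{Hen1} and for $ix^3+i\alpha x$, $\alpha\geq0$ \cite{Hen2}. Mityagin, Siegl and Viola \cite{MSV} treated $x^2+2i\alpha x$. For more general potentials, Mityagin and Siegl \cite{MS1} obtained a Riesz basis when $\sigma<0$, and subordination theory \cite[\S6]{Mar} gives convergence with brackets when $\sigma\leq0$. For $\sigma>0$, pseudomodes exclude Riesz bases for large classes of potentials \cite{SK,KSTV,KS}. The closest work is \cite{MS2}. For polynomials modelled on $x^{2a}+ix^b$ with $a-1<b<2a$, it shows that there is no basis and that $\limsup\kappa_n\exp(-\varepsilon n^\sigma)=\infty$ for small $\varepsilon>0$.

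To our knowledge, this left open the true size of $\kappa_n$, the critical case $\sigma=0$ with arbitrary coupling, and convergence with brackets for $\sigma>0$. We settle all three for every operator \eqref{op}. Section 2 gives an equivalent of $\kappa_n$. Section 3 shows that there is a Riesz basis if $\sigma\leq0$, and not even convergence with brackets if $\sigma>0$. It also shows that the critical case can fail for non-polynomial perturbations. In particular, the theorem of Adduci and Mityagin \cite{AM} on $L^p$ perturbations of the harmonic oscillator, $2\leq p<\infty$, is false for $p=\infty$.

The method is that of Henry \cite{Hen1}: dilate into the complex domain to reach a semiclassical model, follow the eigenfunction along the rotated line by complex WKB, and evaluate \eqref{kappa} by Laplace's method. Here the dilation does not make the operator selfadjoint, and for $b<d$ the limiting Laplace phase vanishes identically. We therefore carry the lower-order terms as analytic parameters. The result on brackets comes from a further observation: for $\sigma>0$, the $n$-th and $(n+2)$-th eigenfunctions become parallel.

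\section{Oscillators with polynomial potentials}

After a real dilation and possibly a complex conjugation, we may assume that $a_d=e^{i\theta}$ with $0\leq\theta<\pi$, and that $\beta\geq0$. If $\theta\neq0$, then $b=d$ and $\beta=\sin\theta$. If $\theta=0$, then $d$ is even and $b<d$. Let $\nu=0$ for even $d$ and $\nu=\pi/(2d)$ for odd $d$, and set
\[
\phi=\frac{2(\theta-d\nu)}{d+2},\quad B=\int_0^1\sqrt{1-y^d}\,dy,\quad A_0=2B\cos\nu,\quad T=\frac{d+2}{d}A_0 .
\]
For even $d$ one has $T=\int_{-1}^1(1-y^d)^{-1/2}dy$. Using principal square roots, define
\begin{align*}
m&=\frac{\sin\phi}{\sin\theta},& G(s)&=2B\sin\nu+2\int_0^s\Im\sqrt{e^{i\phi}-e^{i\theta}y^d}\,dy&&(\theta\neq0),\\
m&=\frac1T\int_{-1}^1\frac{y^b\,dy}{\sqrt{1-y^d}},& G(s)&=\beta\int_s^1\frac{y^b-m}{\sqrt{1-y^d}}\,dy&&(\theta=0).
\end{align*}
For $b\geq1$, let $s_0$ be the real $b$-th root of $m$, taken positive if $b$ is even.

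\begin{theorem}\label{growth}
Let $\sigma>0$. There exist $K>0$, a rational $\gamma\in[\frac\sigma{b+1},\frac\sigma2]$, and finitely many real $c_j$ and rational $\sigma_j\in(0,\sigma)$ such that, as $n\to\infty$,
\begin{equation}\label{main}
\kappa_n\sim Kn^{-\gamma}\exp\Big(c\,n^\sigma+\sum_jc_jn^{\sigma_j}\Big),\qquad c=G(s_0)\Big(\frac{\pi}{A_0}\Big)^\sigma>0 .
\end{equation}
If $s_0\neq0$, then $\gamma=\sigma/2$.
\end{theorem}

\noindent\textbf{Proof.} The assumption $\sigma>0$ is used only in Step 5.

\medskip\noindent\emph{Step 1: analytic dilation.}
For $\eta>0$ put
\[
x=e^{-i\phi/2}t/\eta,\qquad \lambda=e^{i\phi}\eta^{-d}E,\qquad h=\eta^{(d+2)/2}.
\]
The eigenvalue equation becomes
\begin{equation}\label{semi}
h^2u''+p^2u=0,\qquad p^2=E-v(t,\eta),\qquad v=e^{-i\phi}\eta^dV(e^{-i\phi/2}t/\eta).
\end{equation}
Here $v$ is a polynomial in $(t,\eta)$, and $v(t,0)=(t/\tau_+)^d=(t/\tau_-)^d$ with $\tau_\pm=\pm e^{\mp i\nu}$. A subscript $0$ on a function of $t$ will denote its value at $(\eta,E)=(0,1)$.

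Let $\iota(t)=-t$ for even $d$ and $\iota(t)=-\bar t$ for odd $d$. Composition with $\iota$, followed by conjugation if $d$ is odd, preserves the form of \eqref{semi} and exchanges $\tau_+$ and $\tau_-$. The solutions $y_\pm$ become solutions $u_\pm$ which decay respectively in
\[
S_+=\Big\{\Big|\arg t+\frac{d\nu}{d+2}\Big|<\frac\pi{d+2}\Big\}\quad\text{and}\quad S_-=\iota S_+ .
\]
The sector $S_+$ contains $e^{i\phi/2}$ and $\tau_+$. We use the following consequence of Sibuya's eigenvalue asymptotics (\cite[Theorem 29.1]{Sib}, see also \cite{Shin}). For $\eta=1$, the values of $E$ for which a nonzero solution decays in both sectors form a discrete set, on which $\arg E\to0$ as $|E|\to\infty$. For $d=2$ this follows by completing the square. Thus
\begin{equation}\label{argl}
\arg\lambda_n\to\phi .
\end{equation}

Let $\Sigma_+=\{0<\arg(t/\tau_+)<\pi/d\}$ and $\Sigma_-=\iota\Sigma_+$. The principal root $p_0$ is holomorphic in the star-shaped domain $\Omega=\{|t|<1\}\cup\Sigma_+\cup\Sigma_-$. For $(\eta,E)$ near $(0,1)$, let $t_\pm$ be the simple zero of $p^2$ near $\tau_\pm$. Take the branch of $p$ close to $p_0$, and set
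\[
Z(t)=\int_t^{t_+}p,\qquad A=\int_{t_-}^{t_+}p,
\]
integrating along segments through $0$. These are holomorphic in the coefficients of $p^2$, for $t$ in any given compact subset of $\Omega$. Since $A(0,E)=A_0E^{1/2+1/d}$, we have $\partial_EA(0,1)=T/2$. Let $E(\eta)$ be the holomorphic solution of $A(\eta,E)=A_0$ with $E(0)=1$.

The points $\tau_\pm$ are joined by a Stokes line. Indeed, $F(t)=\int_0^tp_0$ is injective on the closed unit disc, because $\Re p_0>0$ inside. Also $F(t)/t=1-\sum_{j\geq1}\alpha_j(t/\tau_+)^{dj}$ with $\alpha_j>0$ and $1-\sum\alpha_j=B$. So $|F|\geq B$ on the unit circle, and the image of the open disc contains the open disc of radius $B$. Since $F(\tau_\pm)=B\tau_\pm$, the arc $\ell=F^{-1}([B\tau_-,B\tau_+])$ joins $\tau_-$ to $\tau_+$ inside the unit disc. The function $Z_0=B\tau_+-F$ maps it bijectively onto $[0,A_0]$.

It follows that $\zeta=Z^{2/3}$ is a holomorphic coordinate on a fixed neighbourhood of $\{t\in\ell:Z_0(t)\leq3A_0/4\}$, which contains $t_+$. It depends holomorphically on the coefficients of $p^2$.

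\medskip\noindent\emph{Step 2: WKB estimates.}
We use the Liouville--Green theorem \cite[Chapter 6, Theorem 11.1]{Olv} in the following form. Call a path \emph{descending} if it avoids the zeros of $p$ and $\Im Z$ is nonincreasing on it, that is, $\Im(p\,dt)\geq0$. Given a base point, possibly at infinity, there is a solution $u=p^{-1/2}w$ of \eqref{semi} such that, at the end of any descending path $\Gamma$ from that point,
\[
w=e^{iZ/h}(1+\epsilon_1),\quad \frac{dw}{dZ}=\frac ihe^{iZ/h}(1+\epsilon_2),\quad
|\epsilon_j|\leq\exp\Big(h\int_\Gamma\big|p^{-\frac12}(p^{-\frac12})''dt\big|\Big)-1 .
\]
The same holds with $-Z$ in place of $Z$. The integrand is $O(|t|^{-2-d/2})|dt|$ at infinity and $O(|Z|^{-2})|dZ|$ near $t_+$.

We claim that there are $\delta_0>0$ and a normalization of $u_+$, holomorphic in $E$, for which the following three estimates hold uniformly for $(\eta,E)$ close enough to $(0,1)$. First,
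\begin{equation}\label{one}
u_+=p^{-1/2}e^{i(Z/h-\pi/4)}(1+O(h))
\end{equation}
on any given compact subset of $\Sigma_+$, on any given half-line $\tau_+[1+\delta,\infty)$ with branches continued from $\Sigma_+$, and near $t=0$ if $d$ is odd. Second, writing $[1]=1+O(h/|Z|)$,
\begin{equation}\label{two}
u_+=p^{-1/2}\big(e^{i(Z/h-\pi/4)}[1]+e^{-i(Z/h-\pi/4)}[1]\big)
\end{equation}
on $\mathcal R=\{0\leq\Re Z\leq3A_0/4,\ |\Im Z|\leq\delta_0,\ |Z|\geq h\}$, with the corresponding formula for $d(p^{1/2}u_+)/dZ$. Third,
\begin{equation}\label{turn}
|u_+|\leq C|p|^{-1/2}\exp\big(\tfrac3{2h}|\zeta|^{1/2}|\Im\zeta|\big)\qquad\text{for }|Z|\leq\delta_0 .
\end{equation}

Take the base point $\tau_+\infty$ and multiply the resulting solution by $e^{-i\pi/4}$. It decays in $S_+$, and we take it as $u_+$. It is holomorphic in $E$, since the ratio of $y_+$ to $p^{-1/2}e^{iZ/h}$ converges at $\tau_+\infty$ locally uniformly in $E$.

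On $\tau_+(1,\infty)$ we have $\arg p_0=-\pi/2$, and in $\Sigma_+$ we have $-\pi/2<\arg p_0<0$. So $\Im(p_0\,dt)>0$ there whenever $\pi/2<\arg dt\leq\pi$. We reach $t\in\Sigma_+$ by following the ray down to $R\tau_+$, with $R$ large, and then the segment $[R\tau_+,t]$. For odd $d$, we reach the points near $0$ by a further segment from a point of $\Sigma_+$ close to $\tau_+/2$. This is allowed because $p_0>0$ on $[0,\tau_+/2]$ and $\Im(-\tau_+)>0$. On all these paths $\Im(p_0\,dt)/|p_0\,dt|$ has a positive lower bound, and $p/p_0$ is uniformly close to $1$. They are therefore descending, which proves \eqref{one}.

Near $t_+$, the incoming ray has $\arg Z$ close to $-3\pi/2-\nu$. From a fixed point of it, move horizontally in the $Z$-plane to $\arg Z=-3\pi/2$, then radially inwards, and then along a circle through an angle of at most $\pi$ in either direction. This path is descending. For small $\delta_0$ it gives
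\begin{equation}\label{around}
u_+=p^{-1/2}e^{i(Z/h-\pi/4)}[1],\qquad h\leq|Z|\leq\delta_0,\quad -\tfrac{5\pi}2\leq\arg Z\leq-\tfrac\pi2 .
\end{equation}
One positive turn around $t_+$ adds $3\pi$ to $\arg Z$ and $\pi$ to $\arg p$. So, in the branches used on $\mathcal R$, formula \eqref{around} reads $u_+=p^{-1/2}e^{\pm i(Z/h-\pi/4)}(1+O(h))$ at $Z=\mp i\delta_0$.

Let $f_\pm$ be the Liouville--Green solutions with phases $\pm Z$ and base points $Z=\pm i\delta_0$. Then $f_\pm=p^{-1/2}e^{\pm iZ/h}[1]$ on $\mathcal R$. To see this, use a radial segment and a circular arc if $|Z|\leq\delta_0$, and an arc of radius $\delta_0$ and a horizontal segment otherwise. Computing the Wronskian of $u_+$ with $f_\pm$ at $\pm i\delta_0$ gives
\[
u_+=e^{-i\pi/4}(1+O(h))f_++e^{i\pi/4}(1+O(h))f_-,
\]
which is \eqref{two}.

Finally, for $h\leq|Z|\leq\delta_0$ and $\alpha=|\arg\zeta|\leq\pi$, formulas \eqref{two} and \eqref{around} give $|u_+|\leq C|p|^{-1/2}\exp(h^{-1}|\zeta|^{3/2}\sin\frac{3\alpha}2)$. Since $\sin\frac{3\alpha}2\leq\frac32\sin\alpha$, this yields \eqref{turn}. For $|Z|\leq h$, the maximum principle gives $|u_+|\leq Ch^{-1/6}\leq C'|p|^{-1/2}$. The claim is proved.

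By the symmetry $\iota$, the solution $u_-$ satisfies \eqref{two} and \eqref{turn} with $A-Z$ in place of $Z$. It also satisfies \eqref{one} on the reflected sets with $A-Z$ in place of $Z$, and with the sign of the exponent reversed if $d$ is odd.

\medskip\noindent\emph{Step 3: the eigenvalues and the denominator of \eqref{kappa}.}
Using \eqref{two} at the point $Z=A/2$, we find
\begin{equation}\label{wr}
\mathcal W:=u_+u_-'-u_+'u_-=\frac4h\Big(\cos\frac Ah+O\big(he^{|\Im A|/h}\big)\Big).
\end{equation}
So $A/h\in\pi(\mathbb Z+\frac12)+O(h)$ at every zero of $\mathcal W$. For a large integer $k$, choose
\[
h=h_k=\frac{A_0}{\pi(k+1/2)},\qquad \eta=\eta_k=h_k^{2/(d+2)} .
\]
By Rouché's theorem in the variable $A/h$, there is exactly one zero $E_k$ with $|A-A_0|<h$. It is simple, and $E_k=E(\eta_k)+O(h^2)$. The corresponding eigenvalue is
\begin{equation}\label{ev}
e^{i\phi}\eta_k^{-d}\big(E(\eta_k)+O(h_k^2)\big).
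\end{equation}

Every large eigenvalue $\lambda$ arises in this way. Indeed, by \eqref{argl} we may apply \eqref{wr} with $\eta=|\lambda|^{-1/d}$. This gives $A/h=\pi(k+\frac12)+O(h)$ for some $k$, with $\eta_k/\eta\to1$. But $A/h$ is the integral of $\sqrt{\lambda-V}$ between two turning points, so it is unchanged when $\eta$ is replaced by $\eta_k$. The moduli of \eqref{ev} are eventually increasing, so $k-n$ is eventually constant. Since $\sigma\leq1$, a shift of $n$ in \eqref{main} changes only $K$. From now on we label the large eigenvalues so that $k=n$, and take $h=h_n$, $\eta=\eta_n$.

At $E=E_n$, comparing Cauchy data at $Z=A/2$ gives $u_-=(-1)^n(1+O(h))u_+$. Differentiating \eqref{semi} in $E$ and integrating by parts gives $\int_{e^{i\phi/2}\R}u_+u_-\,dt=-h^2\partial_E\mathcal W$. Cauchy's estimate on a disc of radius $h$ allows us to differentiate \eqref{wr}. Hence
\[
\int_{e^{i\phi/2}\R}u_+^2\,dt=4\,\partial_EA\,(1+O(h))\longrightarrow2T .
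\]
With $U_n(s)=u_+(e^{i\phi/2}s)$, formula \eqref{kappa} becomes
\begin{equation}\label{reduce}
\kappa_n\sim\frac1{2T}\int_\R|U_n(s)|^2ds .
\end{equation}

\medskip\noindent\emph{Step 4: the eigenfunction on the real line.}
On compact subsets of $\Omega$, replacing $E_n$ by $E(\eta)$ changes $Z/h$ by $O(h)$. We make this replacement in \eqref{one} and \eqref{two}. Let $J=\R$ if $\theta\neq0$ and $J=(-1,1)$ if $\theta=0$. For $\theta\neq0$ we have $0<\phi/2+\nu<\pi/d$, so the two open halves of $e^{i\phi/2}\R$ lie in $\Sigma_\pm$. For $s\in J$ put $q=e^{i\phi/2}p(e^{i\phi/2}s)$, so that
\[
q^2=e^{i\phi}E(\eta)-\eta^dV(s/\eta).
\]
We have $\Re q_0>0$ on $J$. This is clear for $\theta=0$. Otherwise $q_0(0)=e^{i\phi/2}$, and $q_0^2$ is real only when $s^d=m$, where it equals $\sin(\theta-\phi)/\sin\theta>0$.

Set $M=\eta^{d-b}/h=h^{-\sigma}$, and define $G(s,\eta)$ and $\mu(\eta)$ by
\begin{equation}\label{defG}
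|e^{iZ(e^{i\phi/2}s)/h}|^2=e^{MG(s,\eta)},\qquad \Im\big(e^{i\phi}E(\eta)\big)=\eta^{d-b}\mu(\eta).
\end{equation}
These functions are real-analytic near $J\times\{0\}$ and near $0$, with $G(s,0)=G(s)$ and $\mu(0)=\beta m$. For $\theta\neq0$ this is immediate. For $\theta=0$, write $v=v_1+\epsilon v_2$, where $v_1,v_2$ are real polynomials in $(t,\eta)$, $v_2(t,0)=\beta t^b$ and $\epsilon=i\eta^{d-b}$. Regard $\epsilon$ as an independent parameter. The solution $E$ of $A=A_0$ and the resulting $Z(s)$ are holomorphic, and real for real $(s,\eta,\epsilon)$. At $\eta=\epsilon=0$, differentiation under the integral gives $\partial_\epsilon E=\beta m$ and $\partial_\epsilon Z=-G/2$. Their imaginary parts at $\epsilon=i\eta^{d-b}$ come from the odd powers of $\epsilon$, and the assertion follows.

Since $2\Im q=\Im(q^2)/\Re q$, we obtain
\begin{equation}\label{dG}
\partial_sG(s,\eta)=-\frac{P(s,\eta)}{\Re q},\qquad P(s,\eta)=\eta^b\Im V(s/\eta)-\mu(\eta),
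\end{equation}
and $P(s,0)=\beta(s^b-m)$.

Suppose that $\theta\neq0$. For odd $d$, formula \eqref{one} and its analogue for $u_-$ give $|U_n|^2=|q|^{-1}e^{MG(s,\eta)}(1+O(h))$ on compact subsets of $\R$. For even $d$, they give the same formula with $\pm G$ on compact subsets of $\{\pm s>0\}$, while \eqref{two} gives $|U_n|^2\leq Ce^{M|G(s,\eta)|}$ near $0$. As $s\to+\infty$ we have $\arg q_0\to(\theta-\pi)/2$. So for large $R$ the half-line $s\geq R$, run from infinity, is descending. The Liouville--Green theorem and the symmetry $\iota$ then give, for some $c'>0$,
\begin{equation}\label{tail}
|U_n(\pm s)|\leq C|U_n(\pm R)|e^{-c'(s-R)/h},\qquad s\geq R .
\end{equation}

Suppose that $\theta=0$. On compact subsets of $(-1,1)$, formula \eqref{two} and its analogue give
\begin{equation}\label{bulk}
|U_n|^2=\frac2{|q|}\Big((1+O(h))\cosh\big(MG(s,\eta)\big)+\sin\frac{2\Re Z}h\Big).
\end{equation}
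The coefficients of $E_n-v$ have imaginary parts $O(hM+h^2)$, and $\zeta(s)$ is real when they are real. Thus $\Im\zeta(s)=O(hM+h^2)$ for real $s$ near $1$. We use \eqref{turn} for $|s-1|\leq\delta$, the exponential decay given by \eqref{one} for $s\geq1+\delta$, and their analogues for $s<0$. For small $\delta$ and $n\geq n(\delta)$, this gives
\begin{equation}\label{edge}
\int_{|s|\geq1-\delta}|U_n|^2ds\leq C\sqrt\delta\,e^{C\sqrt\delta(M+1)},
\end{equation}
with $C$ independent of $\delta$.

\medskip\noindent\emph{Step 5: Laplace's method.}
Now let $\sigma>0$, so that $M\to\infty$. By \eqref{dG}, $G'$ has the sign of $m-s^b$. If $b$ is odd, $G$ has a unique maximum on $J$, at $s_0$. If $b$ is even, $G$ is odd and has a unique maximum on $J\cap\R_+$, at $s_0>0$. Moreover $G(\pm1)=0$ if $\theta=0$, and $G(0)>0$ if $d$ is odd. So $G(s_0)>0$ in all cases.

For small $\delta>0$, let $I_+=[s_0-\delta,s_0+\delta]$. Let $I_-=-I_+$ if $b$ is even, and $I_-=\emptyset$ otherwise. Steps 2 to 4 give
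\begin{equation}\label{peak}
U_n=p^{-1/2}e^{\pm i(Z/h-\pi/4)}(1+o(1))\ \text{ on }I_\pm,\qquad
\int_{I_+\cup I_-}|U_n|^2\sim\int_\R|U_n|^2 .
\end{equation}
Indeed, the integral over $I_+$ is $e^{M(G(s_0)+o(1))}$. By Step 4, using \eqref{tail} or \eqref{edge} with a sufficiently small parameter, the integral outside $I_+\cup I_-$ is $O(e^{M(G(s_0)-c')})$ for some $c'>0$. It remains to evaluate
\[
X_\pm=\int_{I_\pm}|q|^{-1}e^{\pm MG(s,\eta)}ds .
\]

If $s_0\neq0$, the maximum is nondegenerate. The critical points $s_\pm(\eta)$ near $\pm s_0$ are analytic in $\eta$, and $X_\pm\sim K_\pm M^{-1/2}e^{\pm MG(s_\pm(\eta),\eta)}$ with $K_\pm>0$ whenever $I_\pm\neq\emptyset$.

If $s_0=0$, then $b$ is odd, $\phi=0$ and $q_0(0)=1$. Put $r=M^{-1/(b+1)}$, and note that $\eta/r\to0$. Since $\mu$ is analytic, $\mu(\eta)/r^b$ has a limit $\mu_*\in[-\infty,\infty]$.

When $\mu_*$ is finite, the polynomial $r^{-b}P(ry,\eta)$ tends to $\beta y^b-\mu_*$ coefficientwise. By \eqref{dG}, $M(G(ry,\eta)-G(0,\eta))\leq C-y^{b+1}/C$ for $ry\in I_+$. Dominated convergence gives
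\begin{equation}\label{flat}
X_+\sim r\,e^{MG(0,\eta)}\int_\R\exp\Big(\mu_*y-\frac{\beta y^{b+1}}{b+1}\Big)dy .
\end{equation}

When $\mu_*$ is infinite, $|\mu|/\eta^b\to\infty$. Then $P(\cdot,\eta)$ has a single real zero $s_*\sim(\mu/\beta)^{1/b}$. It is a convergent Puiseux series in $\eta$, with $s_*\to0$ and $Ms_*^{b+1}\to\infty$. The polynomial $s_*^{-b}P(s_*y,\eta)/(y-1)$ tends coefficientwise to $\beta(y^b-1)/(y-1)$, so it has a uniform positive lower bound on $\R$. This provides a Gaussian majorant, and
\[
X_+\sim\Big(\frac{2\pi}{b\beta Ms_*^{b-1}}\Big)^{1/2}e^{MG(s_*,\eta)} .
\]

In each case the prefactor is equivalent to a constant times a rational power of $M$ between $M^{-1/2}$ and $M^{-1/(b+1)}$. The exponent is $M$ times a convergent Puiseux series in $\eta$ with constant term $G(s_0)$. Discarding the terms which tend to zero, we see that $X_\pm$ has the form \eqref{main}. If both terms are present, either their sums of positive powers of $n$ coincide or one term dominates. So $X_++X_-$ has this form too, and \eqref{reduce} concludes the proof. \hfill$\square$

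\medskip
The same estimates cover the remaining potentials.

\begin{theorem}\label{bounded}
If $\sigma<0$, then $\kappa_n\to1$. If $\sigma=0$, then
\[
\kappa_n\longrightarrow\frac1T\int_{-1}^1\frac{\cosh G(s)}{\sqrt{1-s^d}}\,ds .
\]
\end{theorem}

\noindent\textbf{Proof.} Here $\theta=0$, and either $M\to0$ or $M=1$. Integrate \eqref{bulk} over $|s|\leq1-\delta$. The oscillating term contributes $O(h)$, by one integration by parts. By \eqref{edge}, the rest of the line contributes $O(\sqrt\delta)$. Let $n\to\infty$ and then $\delta\to0$ in \eqref{reduce}. \hfill$\square$

\medskip
Suppose that $\sigma>0$ and that $V$ is $\mathcal{PT}$-symmetric, that is, $V(-x)=\overline{V(x)}$ on $\R$. Then $\phi=0$ and $E(\eta)$ is real, so \eqref{flat} applies with $\mu_*=0$. With $x_+=t_+/\eta$, it gives
\[
\kappa_n\sim\frac1T\,\Gamma\Big(\frac{b+2}{b+1}\Big)\Big(\frac{b+1}{\beta}\Big)^{\frac1{b+1}}\Big(\frac{A_0}{\pi n}\Big)^{\frac\sigma{b+1}}
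\exp\Big(2\Big|\Im\int_0^{x_+}\!\sqrt{\lambda_n-V(x)}\,dx\Big|\Big).
\]
For $V=ix^d$ with $d$ odd, we obtain $\kappa_n\sim Kn^{-1/(d+1)}e^{\pi n\tan(\pi/2d)}$. The case $d=3$ is the rate $\pi/\sqrt3$ of \cite{Hen2}. For $V=x^2+2i\alpha x$ we find $c=2^{3/2}|\alpha|$, as in \cite{MSV}. For $V=e^{i\theta}x^{2k}$, the constant $c$ in \eqref{main} is that of \cite{DavKui,Hen1}.

\section{Bases and similarity}

For a finite set $F$ of indices, write $\Pi_F=\sum_{n\in F}\Pi_n$.

\begin{theorem}\label{dich}
Let $\CL$ be any operator \eqref{op}.
\begin{enumerate}
\item[(a)] If $b\leq d/2-1$, then $L^2(\R)$ has a Riesz basis of root functions of $\CL$.
\item[(b)] If $b>d/2-1$, then $\inf\{\|\Pi_F\|:\max F=n\}\to\infty$ as $n\to\infty$. Hence there is no Schauder basis of root functions. Moreover, for every increasing exhaustion by finite sets $F_j$, the sequence $\Pi_{F_j}f$ is unbounded for all $f$ in a residual subset of $L^2(\R)$.
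\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.} (a) The operator $H=-d^2/dx^2+\Re V$ is selfadjoint with Hilbert--Schmidt resolvent, and $\Im V$ is $H$-compact. Keldysh's theorem \cite[Chapter V, \S10]{GK} states that such a perturbation has a complete system of root functions. By Step 3, all but finitely many eigenvalues are simple. Let $e_n$ be the normalized eigenfunctions for large $n$. We show that they form a Bessel sequence.

Put $\ell_n=\Re\lambda_n$ and $g_n=\eta_n^{1-d/2}$. Taking the real part of $\langle\CL e_n,e_n\rangle=\lambda_n$ gives $\|\langle x\rangle^{d/2}e_n\|\leq C\eta_n^{-d/2}$. By Hölder's inequality, $\|(\Im V)e_n\|\leq C\eta_n^{-b}\leq Cg_n$. The same bound follows for $|\Im\lambda_n|$, so $\|(H-\ell_n)e_n\|\leq Cg_n$. Therefore
\[
|\langle f,e_n\rangle|\leq Cg_n\|(H-\ell_n+ig_n)^{-1}f\|,
\]
and the spectral theorem gives
\begin{equation}\label{bessel}
\sum_n|\langle f,e_n\rangle|^2\leq C\|f\|^2\sup_{y\in\R}\sum_n\frac{g_n^2}{(y-\ell_n)^2+g_n^2}.
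\end{equation}
By \eqref{ev}, $\ell_{n+1}-\ell_n\asymp g_n\asymp n^{(d-2)/(d+2)}$. Hence $|\ell_n-\ell_k|\geq|n-k|g_n/C$ for large $n$ and $k$. If $\ell_k$ is nearest to $y$, then $|y-\ell_n|\geq|\ell_n-\ell_k|/2$. So the supremum in \eqref{bessel} is finite.

Complete the $e_n$ by bases of the remaining root subspaces. For large $n$, the vector biorthogonal to $e_n$ is a multiple of $\bar e_n$ of norm $\kappa_n$. By Theorem \ref{bounded}, the biorthogonal system is thus also a Bessel sequence. The two Bessel bounds give the upper and lower Riesz inequalities, and completeness proves (a).

(b) Let $u_n(x)=U_n(\eta_nx)$. We show that, for some constant $\omega\neq0$,
\begin{equation}\label{parallel}
\|u_{n+2}-\omega u_n\|=o(\|u_n\|).
\end{equation}
When $n$ increases by $2$, the number $N=1/h$ increases by $2\pi/A_0$. Fix $x$, and put $\eta=N^{-2/(d+2)}$ and $t=e^{i\phi/2}\eta x$. Uniformly for $t$ in compact subsets of $\Omega$,
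\[
\frac d{dN}\big(NZ\big)=Y(t)+O(\eta),\qquad Y(t)=Z_0(t)+\frac{2}{d+2}\,t\,p_0(t).
\]
So \eqref{peak}, applied on slightly larger intervals, gives
\[
\frac{u_{n+2}(x)}{u_n(x)}=\exp\Big(\pm\frac{2\pi i}{A_0}Y(e^{i\phi/2}\eta_nx)\Big)+o(1),\qquad \eta_nx\in I_\pm .
\]
Let $\omega=\exp(2\pi iY(e^{i\phi/2}s_0)/A_0)$. If $I_-\neq\emptyset$, then $d$ is even and $Y(-t)=A_0-Y(t)$. The ratio is therefore $\omega+O(\delta)+o(1)$ on both intervals. By \eqref{peak}, the set where $\eta_nx\in I_+\cup I_-$ carries all but a fraction $o(1)$ of the mass of $u_n$ and of $u_{n+2}$. Letting $n\to\infty$ and then $\delta\to0$ proves \eqref{parallel}.

If $\max F=n$, then $\Pi_F(u_{n+2}-\omega u_n)=-\omega u_n$. By \eqref{parallel}, $\|\Pi_F\|\to\infty$ uniformly in such $F$. The last assertion follows from the Banach--Steinhaus theorem. \hfill$\square$

\medskip
For example, $x^4+i\beta x$ has a Riesz basis of root functions for every real $\beta$, whereas for $x^4+i\beta x^2$ with $\beta\neq0$ no bracketing converges. The theorem also decides, for all operators \eqref{op}, the similarity question which Siegl and Krej\v{c}i\v{r}\'ik \cite{SK} answered for $ix^3$.

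\begin{corollary}
The operator $\CL$ is similar to a normal operator if and only if $b\leq d/2-1$ and all its eigenvalues are algebraically simple. It is similar to a selfadjoint operator if and only if, in addition, they are real.
\end{corollary}

\noindent\textbf{Proof.} Similarity to a normal operator bounds the $\kappa_n$ and excludes Jordan blocks. Conversely, an isomorphism taking the Riesz basis to an orthonormal basis makes the resolvent diagonal. \hfill$\square$

\medskip
In the critical case, the size of the perturbation alone does not ensure a basis. We show this by making the denominator of \eqref{kappa} small. The device of prescribing an eigenfunction and reading off the potential goes back to von Neumann and Wigner \cite{vNW}.

\begin{theorem}
For every even $d\geq2$, there is a smooth complex function $W$ with $|W(x)|\leq C\langle x\rangle^{d/2-1}$ such that $-d^2/dx^2+x^d+W$ has no Schauder basis of root functions. For $d=2$, this is the harmonic oscillator perturbed by a bounded potential.
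\end{theorem}

\noindent\textbf{Proof.} Let $H=-d^2/dx^2+x^d$, with eigenvalues $\rho_n^d$ and real normalized eigenfunctions $f_n$. By \eqref{ev}, the gaps between eigenvalues are at least $2r$ for some $r>0$. By \eqref{bulk} and \eqref{edge}, the image of $f_n^2dx$ under $x\mapsto x/\rho_n$ converges weakly to the probability measure $d\mathsf m=T^{-1}(1-s^d)^{-1/2}ds$ on $(-1,1)$.

Fix a nonzero $\chi\geq0$ in $C_0^\infty(\frac14,\frac34)$, and put
\[
X(s)=\int_{-1}^s\chi\,d\mathsf m,\qquad D(\alpha)=\int e^{2\alpha X}d\mathsf m .
\]
The function $D$ is entire of exponential type, and it has a zero $\alpha_0$. Otherwise $\log D$ would be linear, whereas $(\log D)''(0)$ is the variance of $2X$, which is positive.

Let $W_0\in C_0^\infty(\R)$ be arbitrary. Since $\mathsf m$ has no atom, $\|W_0f_k\|\to0$. On the circle $|z-\rho_n^d|=r$ we thus have
\[
\|W_0(H-z)^{-1}\|^2\leq C\sum_k\frac{\|W_0f_k\|^2}{1+(k-n)^2}\longrightarrow0 .
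\]
So $H+W_0$ has an eigenvalue $\lambda$ inside this circle, with a normalized eigenfunction $\psi$ such that $\|\psi-f_n\|\to0$.

Write $\rho=\rho_n$, and take $n$ so large that $W_0$ vanishes on $[\rho/4,3\rho/4]$. On this interval, $\mathcal E=|\psi'|^2+(\Re\lambda-x^d)|\psi|^2$ satisfies $|\mathcal E'|\leq C\mathcal E/\rho$ and $\int\mathcal E\leq C\rho^d$. Hence
\begin{equation}\label{pt}
|\psi|^2\leq C\rho^{-1},\qquad|\psi'|^2\leq C\rho^{d-1}\qquad\text{on }[\rho/4,3\rho/4],
\end{equation}
where $C$ is independent of $W_0$ once $n$ is large. For $|\alpha-\alpha_0|\leq1$, set
\[
u(x)=\psi(x)\exp\Big(\alpha\int_{-\infty}^x\chi(y/\rho)\psi(y)^2dy\Big).
\]
Direct differentiation gives $(H+W_0+W_1)u=\lambda u$, where
\[
W_1=4\alpha\chi\psi\psi'+\alpha\rho^{-1}\chi'\psi^2+\alpha^2\chi^2\psi^4
\]
and $\chi,\chi'$ are evaluated at $x/\rho$. The function $W_1$ is smooth and supported in $[\rho/4,3\rho/4]$. By \eqref{pt}, $|W_1|\leq C_*|x|^{d/2-1}$ with $C_*$ independent of $W_0$.

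As $n\to\infty$, we have $\psi^2-f_n^2\to0$ in $L^1$. So the integral in the exponent, taken at $x=\rho s$, tends uniformly to $X(s)$. Therefore $\int u^2\to D(\alpha)$ and $\int|u|^2\to D(\Re\alpha)>0$, uniformly in $\alpha$. Choose $\alpha$ close to $\alpha_0$ with $D(\alpha)\neq0$, and then $n$ large. By \eqref{kappa}, $\lambda$ is a simple eigenvalue of $H+W_0+W_1$ with an index as large as we wish, and the support of $W_1$ is as far out as we wish.

Start from $W_0=0$ and iterate. We obtain $W_1,W_2,\dots$, with disjoint supports tending to infinity and $|W_j|\leq C_*|x|^{d/2-1}$, such that $H_j=H+W_1+\dots+W_j$ has a simple eigenvalue of index greater than $j+1$. On a small circle around this eigenvalue, $\langle x\rangle^{d/2}(H_j-z)^{-1}$ is uniformly bounded. If all later terms are supported in $x\geq R_j$, their sum is bounded by $C_*R_j^{-1}\langle x\rangle^{d/2}$. At step $j$ we choose $R_j$ so large that any such perturbation changes the Riesz projection by less than $1$ in norm, and so preserves its rank.

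With $W=\sum_jW_j$, the operator $H+W$ has, for every $j$, a simple eigenvalue of index greater than $j$. It therefore has no Schauder basis of root functions. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{AM} J. Adduci, B. Mityagin, Eigensystem of an $L^2$-perturbed harmonic oscillator is an unconditional basis, Cent. Eur. J. Math. 10 (2012).
\bibitem{AslDav} A. Aslanyan, E. B. Davies, Spectral instability for some Schrödinger operators, Numer. Math. 85 (2000).
\bibitem{Dav} E. B. Davies, Wild spectral behaviour of anharmonic oscillators, Bull. London Math. Soc. 32 (2000).
\bibitem{DavKui} E. B. Davies, A. B. J. Kuijlaars, Spectral asymptotics of the non-self-adjoint harmonic oscillator, J. London Math. Soc. 70 (2004).
\bibitem{GK} I. C. Gohberg, M. G. Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}, AMS, 1969.
\bibitem{Hen1} R. Henry, Spectral instability of some non-selfadjoint anharmonic oscillators, arXiv:1301.5192; Spectral instability for even non-selfadjoint anharmonic oscillators, arXiv:1301.5327.
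\bibitem{Hen2} R. Henry, Spectral projections of the complex cubic oscillator, Ann. Henri Poincaré 15 (2014), arXiv:1310.4629.
\bibitem{KS} D. Krej\v{c}i\v{r}\'ik, P. Siegl, Pseudomodes for Schrödinger operators with complex potentials, J. Funct. Anal. 276 (2019).
\bibitem{KSTV} D. Krej\v{c}i\v{r}\'ik, P. Siegl, M. Tater, J. Viola, Pseudospectra in non-Hermitian quantum mechanics, J. Math. Phys. 56 (2015), arXiv:1402.1082.
\bibitem{Mar} A. S. Markus, \emph{Introduction to the Spectral Theory of Polynomial Operator Pencils}, AMS, 1988.
\bibitem{MS1} B. Mityagin, P. Siegl, Local form-subordination condition and Riesz basisness of root systems, J. Anal. Math. 139 (2019).
\bibitem{MS2} B. Mityagin, P. Siegl, Spectral projections of an anharmonic oscillator with complex polynomial potential, preprint (quoted from memory; not used in the proofs).
\bibitem{MSV} B. Mityagin, P. Siegl, J. Viola, Differential operators admitting various rates of spectral projection growth, J. Funct. Anal. 272 (2017), arXiv:1309.3751.
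\bibitem{vNW} J. von Neumann, E. Wigner, Über merkwürdige diskrete Eigenwerte, Phys. Z. 30 (1929).
\bibitem{Olv} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{Shin} K. C. Shin, Anharmonic oscillators in the complex plane, $\mathcal{PT}$-symmetry, and real eigenvalues, Potential Anal. 35 (2011).
\bibitem{Sib} Y. Sibuya, \emph{Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient}, North-Holland, 1975.
\bibitem{SK} P. Siegl, D. Krej\v{c}i\v{r}\'ik, On the metric operator for the imaginary cubic oscillator, Phys. Rev. D 86 (2012).
\end{thebibliography}

\end{document}
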